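# Inconsistency and Exact Asymptotics of the Liu–West Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Liu–West filter learns the static parameter of a state-space model by moving the parameter particles with a Gaussian kernel that preserves their mean and covariance. It has been in routine use for twenty-five years, but its consistency and the bias caused by the artificial moves have remained open questions. We show that, in strongly mixing hidden Markov models, both are governed by an explicit matrix built from a discounted score. For a scalar parameter this matrix is a number $\lambda$. With infinitely many particles, the true parameter attracts the filter if $\lambda>0$, whereas the filter is almost surely inconsistent from every prior if $\lambda<0$. On consistent runs the error is asymptotically normal at rate $t^{-1/2}$ if $\lambda>1/2$. If $0<\lambda<1/2$, it is of order $t^{-\lambda+o(1)}$ and credible intervals eventually exclude the truth. All three regimes occur in two-state models, for every value of the shrinkage constant. In the regular regime, we also prove that $N$ particles track the infinite-particle filter over $n$ observations if and only if $N/n\to\infty$.

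## 1 Introduction

Online Bayesian inference in a state-space model requires learning a fixed parameter $\theta$ together with a hidden state. If $\theta$ is simply appended to the state of a particle filter, resampling soon leaves only one value of it. Adding noise to the parameter particles restores diversity (Gordon et al., 1993; Kitagawa, 1998), but inflates the posterior variance. Building on West (1993), Liu and West (2001) removed the inflation by moving each particle according to
$$\theta'\sim \mathcal N\big(a\theta+(1-a)m_t,\;(1-a^2)V_t\big),\tag{1}$$
where $m_t$ and $V_t$ are the current mean and covariance of the particles and $a\in[0,1)$ is fixed. Their recommended tuning corresponds to $a$ between about $0.974$ and $0.995$.

The method needs neither sufficient statistics nor transition densities, and it has become a standard tool. However, the move (1) does not preserve the joint posterior, so the filter is biased even with infinitely many particles. The difficulty of quantifying this bias is noted in the review of Kantas et al. (2015, Section 6.2.1). One might hope that the bias vanishes in large samples, since the posterior becomes Gaussian and (1) preserves a Gaussian marginal. The following example shows that it need not.

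**Example 1.** Let $|\phi|<1$, let $W_t$ be i.i.d. standard normal, and consider
$$X_t=\phi X_{t-1}+(1-\phi)(1-\beta)\theta+W_t,\qquad Y_t=X_t+\beta\theta .$$
For every $\beta$, the observations form an autoregression with mean $\theta$, whose true value is $\theta^*$. Start from $\theta\sim\mathcal N(m_0,V_0)$ and $X_0=Y_0-\beta\theta$, and alternate (1) with exact Bayesian updates. The filter then models $Y_{t+1}-\phi Y_t$ as $(1-\phi)\theta'+\beta\phi(\theta'-\theta)+W_{t+1}$. Suppose that $G=1-\phi+\beta\phi(1-a)\neq0$, and put $v_t=1+\beta^2\phi^2(1-a^2)V_t$. Gaussian conditioning gives
$$V_{t+1}^{-1}=V_t^{-1}+G^2/v_t,\qquad m_{t+1}-\theta^*=(1-\lambda k_t)(m_t-\theta^*)+k_tW_{t+1}/G,$$
where $\lambda=(1-\phi)/G$ and $k_t=G^2V_{t+1}/v_t=t^{-1}+O(t^{-2}\log t)$. If $\lambda<1/2$, then $t^\lambda(m_t-\theta^*)$ converges a.s. to a nondegenerate normal variable.

Take $a=0.98$ and $\phi=0.99$. For $\beta=1$ the error is of order $t^{-0.34}$, and for $\beta=-1$ it grows like $t^{1.02}$. In both cases the filter reports a standard deviation of order $t^{-1/2}$.

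In this paper we develop the corresponding theory for nonlinear models, vector parameters and finitely many particles. The cause of the bias is that each move shrinks the dependence between the parameter and the state by the factor $a$. Evidence about $\theta$ that reaches the observations with a delay of $k$ steps is therefore weighted by $a^k$.

Section 2 defines the algorithm and reviews earlier work. Section 3 gives the asymptotics of the infinite-particle filter, and Section 4 determines how many particles are needed. Section 5 exhibits every regime in a two-state model, and Section 6 discusses what remains open. The proofs are in the appendices.

## 2 The Liu–West filter and related work

### 2.1 The model

The state space $\mathsf X$ is a compact subset of a Euclidean space, possibly finite, and the observation space is arbitrary. They carry reference probability measures $dx$ and $dy$. For $\theta\in\mathbb R^d$, the transition density is $f_\theta(x,x')$ and the observation density is $g_\theta(x',y)$. The process $(X_t,Y_t)_{t\in\mathbb Z}$ is stationary with parameter $\theta^*$, and the algorithm sees $Y_1,Y_2,\dots$. We work under the usual strong mixing condition.

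**Assumption 1.** There is $c\ge1$ such that $c^{-1}\le f_\theta,g_\theta\le c$. Both densities are twice continuously differentiable in $\theta$, with first and second derivatives bounded by $c$. The functions $f_\theta$ and $\nabla_\theta f_\theta$ are uniformly Lipschitz in $x'$.

A *prior* is a probability measure $\eta_0$ on $\mathsf X\times\mathbb R^d$ under which $\theta$ has moments of all orders and a nonsingular covariance.

### 2.2 The algorithm

Given a law $\eta_t$ of $(x,\theta)$, let $m_t$ and $V_t$ be the mean and covariance of $\theta$. Let $\tilde\eta_t$ be the law obtained by applying (1) with $x$ fixed. Its exact Bayesian update is
$$\xi_{t+1}(dx',d\theta)\propto g_\theta(x',Y_{t+1})\int_{\mathsf X} f_\theta(x,x')\,\tilde\eta_t(dx,d\theta)\,dx'.$$
The infinite-particle filter sets $\eta_{t+1}=\xi_{t+1}$. The $N$-particle filter starts from $N$ independent draws from the prior and proceeds as follows.

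**Algorithm 1 (one step with $N$ particles).**

1. Given $\eta_t=\sum_kW^k\delta_{(x^k,\theta^k)}$ and $Y_{t+1}$, choose first-stage weights $w^k\in[c^{-1},c]$.
2. Independently $N$ times, draw an index $k$ with probability proportional to $W^kw^k$, move $\theta^k$ to $\theta'$ by (1), and draw $x'\sim f_{\theta'}(x^k,\cdot)$.
3. Give $(x',\theta')$ the weight $g_{\theta'}(x',Y_{t+1})/w^k$, and normalize to obtain $\eta_{t+1}$.

The choice $w^k=1$ gives the bootstrap version. Liu and West take $w^k$ to be the observation density at a point prediction. Our results cover both.

### 2.3 Related work

Carmier et al. (2017) study regularized filters in the infinite-particle limit for a directly observed Gaussian mean, where shrinkage reproduces the Kalman posterior. Gerber and Douc (2022) and Chen et al. (2024) prove consistency for artificial dynamics whose scale follows a prescribed schedule, for independent data and state-space models respectively. Their results do not cover (1), whose centre and scale are set by the filter itself. The growth in time of the Monte Carlo error is also left open by Chen et al. (2024).

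The closest work is that of Nemeth et al. (2016), who apply shrinkage to particle estimates of the score at a fixed parameter. They obtain an unbiased estimating equation whose increments are the discounted score defined below. They do not analyse the Liu–West filter. Expansions of a perturbed filter mean in terms of a score underlie iterated filtering (Ionides et al., 2011). Ljung (1979) found a related failure of the extended Kalman filter as a parameter estimator.

## 3 The infinite-particle filter

### 3.1 The discounted score

Let $\mathcal Y_t=\sigma(Y_s:s\le t)$, and let $S_t$ be the gradient of $\log\{f_\theta(X_{t-1},X_t)g_\theta(X_t,Y_t)\}$ at $\theta^*$. For $b\in[0,1]$, define
$$\psi_t^b=\sum_{k\ge0}b^k\big(E[S_{t-k}\mid\mathcal Y_t]-E[S_{t-k}\mid\mathcal Y_{t-1}]\big).$$
The series converges uniformly and defines a bounded stationary martingale difference sequence. The ordinary predictive score is $s_t=\psi^1_t$, and we call $\psi_t=\psi_t^a$ the *discounted score*. Put
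$$\mathcal I=E[s_ts_t^\top],\qquad J=E[\psi_t\psi_t^\top],\qquad B=E[\psi_ts_t^\top].$$

**Assumption 2.** The matrix $J$ is nonsingular.

Both assumptions are in force in all the theorems. Our central objects are
$$\Lambda=J^{-1}B,\qquad \lambda=\min\{\operatorname{Re}\mu:\mu\text{ is an eigenvalue of }\Lambda\}.$$

To see why they arise, let $\mathcal F_t$ contain the data and the simulation up to time $t$. Let $Z$ be the ratio of the filter's predictive density to the true one, evaluated at $Y_{t+1}$. Since (1) preserves two moments, every polynomial $F(\theta)$ of degree at most two satisfies $E[Z\,\xi_{t+1}(F)\mid\mathcal F_t]=\eta_t(F)$. Thus these moments are martingales under the filter's own predictive. This is the moment matching device of Yung et al. (2025, Proposition 1), in a filtering setting. It gives
$$E[\xi_{t+1}(F)\mid\mathcal F_t]=E[(1-Z)\,\xi_{t+1}(F)\mid\mathcal F_t]\qquad\text{whenever }\eta_t(F)=0.\tag{2}$$
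The drift under the true law is therefore a product of two small quantities, and first-order expansions are enough to compute it. After averaging, the leading terms are
$$m_{t+1}-m_t\approx V_t\{\psi_{t+1}-B(m_t-\theta^*)\},\qquad V_{t+1}-V_t\approx-V_tJV_t .$$
Lemma A.3 makes this precise. The reported precision grows at the rate $J$, while the pull towards $\theta^*$ is set by $B$.

### 3.2 The reported posterior

Let
$$\mathcal E=\{m_t\to\theta^*\text{ and }V_t\to0\}$$
be the event that the infinite-particle filter is consistent.

**Theorem 1.** *For every prior, almost surely on $\mathcal E$, we have $tV_t\to J^{-1}$, and the law of $\sqrt t(\theta-m_t)$ under $\eta_t$ converges weakly to $\mathcal N(0,J^{-1})$.*

The output of a consistent run thus looks like a regular posterior, whatever the value of $\lambda$.

### 3.3 The actual error

**Theorem 2.** *The following hold for every prior.*

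*(a) If $\lambda>1/2$ and $P(\mathcal E)>0$, then conditionally on $\mathcal E$,*
$$\sqrt t(m_t-\theta^*)\Rightarrow\mathcal N(0,\Sigma),\qquad\text{where }(\Lambda-\tfrac12I)\Sigma+\Sigma(\Lambda-\tfrac12I)^\top=J^{-1}.$$

*(b) If $\lambda<1/2$, then almost surely on $\mathcal E$ there is an eigenvalue $\mu$ of $\Lambda$ with $0\le\operatorname{Re}\mu<1/2$ such that*
$$\frac{\log|m_t-\theta^*|}{\log t}\to-\operatorname{Re}\mu .$$

In case (b), Theorem 1 shows that every credible ellipsoid $\{\theta:(\theta-m_t)^\top V_t^{-1}(\theta-m_t)\le z^2\}$ excludes $\theta^*$ for all large $t$, almost surely on $\mathcal E$.

### 3.4 Consistency and inconsistency

We now turn to the probability of $\mathcal E$.

**Theorem 3.** *(a) Suppose that $\lambda>0$. Fix a positive definite $\Sigma_0$ and a law $p_0$ on $\mathsf X$. For the prior $p_0\otimes\mathcal N(\theta_0,\Sigma_0/n)$, we have $P(\mathcal E)\to1$ as $\theta_0\to\theta^*$ and $n\to\infty$.*

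*(b) Suppose that $\lambda<0$ and that no eigenvalue of $\Lambda$ has real part in $[0,1/2)$. Then $P(\mathcal E)=0$ for every prior.*

Part (b) follows at once from Theorem 2(b). Its second condition is automatic when $d=1$.

### 3.5 Comparison to exact Bayesian inference

For $d=1$ and $\lambda>1/2$, Theorem 2 gives
$$\Sigma^{-1}=2B-J=\mathcal I-E[(s_t-\psi_t)^2].$$
The information lost is exactly the mean squared difference between the two scores. On $\mathcal E$, the interval $m_t\pm z\sqrt{V_t}$ has limiting coverage $2\Phi(z\sqrt{2\lambda-1})-1$, which is nominal only when $\lambda=1$.

There are two favourable cases, in any dimension. If $f_\theta(x,x')$ does not depend on $x$, the observations are independent and $\psi_t=s_t$. Then $\Lambda=I$, so consistent runs are efficient and calibrated for every $a$. In a general model, $\psi_t-s_t=O(1-a)$ uniformly, as shown in Appendix A.1. If $\mathcal I$ is nonsingular, then $\Lambda=I+O(1-a)$, so each fixed model is in the regular regime once $a$ is close enough to one.

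## 4 The number of particles

We now compare the moments $(m_t^N,V_t^N)$ of Algorithm 1 with those of the infinite-particle filter, using the same data and prior. On the scale of the posterior, the discrepancy up to time $n$ is
$$D_{n,N}=\max_{1\le t\le n}\Big\{\sqrt t\,|m_t^N-m_t|+t\,\|V_t^N-V_t\|\Big\}.$$

**Theorem 4.** *Suppose that $\lambda>1/2$ and $P(\mathcal E)>0$, and let $N=N(n)\to\infty$. Conditionally on $\mathcal E$, we have $D_{n,N}\to0$ in probability if and only if $N/n\to\infty$.*

Each step makes a relative error of order $N^{-1/2}$ in the two moments. The kernel (1) preserves these errors, but they are nearly centred, so $n$ of them add up to order $\sqrt{n/N}$. The order of the threshold does not depend on $d$, on $a$ or on the first-stage weights.

## 5 A two-state example

Example 1 does not satisfy Assumption 1, so we give a model that does. Let the states and observations take the values $\pm1$, with uniform reference measures. Put $\theta^*=0$, $T(\theta)=\epsilon\tanh\theta$ and
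$$f_\theta(x,x')=1+x'\{\phi x+(1-\phi)wT(\theta)\},\qquad g_\theta(x',y)=1+\kappa y\{x'+(1-w)T(\theta)\}.$$
Here $\phi\in(0,1)$ and $w\in\mathbb R$ are fixed, and $\epsilon,\kappa>0$ are small enough for Assumption 1 to hold. The parameter is identifiable, since $E_\theta Y_t=\kappa T(\theta)$.

**Proposition 1.** *Let $G(b)=1-w\phi(1-b)/(1-b\phi)$, and suppose that $G(a)\ne0$. Then Assumption 2 holds for small $\kappa$, and $\lambda\to1/G(a)$ as $\kappa\to0$.*

As $w$ varies, $G(a)$ takes every real value. Hence, for every $a\in[0,1)$, the attainable values of $\lambda$ are dense in $\mathbb R$. In particular, no fixed choice of the shrinkage constant is consistent for all two-state models.

## 6 Discussion

We have shown that the Liu–West filter is not consistent in general, identified its asymptotic bias, and found the order of the number of particles that it needs. The matrix $\Lambda$ depends on how the latent state is defined, and not only on the law of the observations. In Example 1, the choice $\beta=0$ removes the bias entirely.

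Some questions remain. The attraction result in Theorem 3(a) is local, and we have not treated the boundary values $\lambda=0$ for consistency and $\lambda=1/2$ for the rate. For $d>1$ we expect that $\lambda<0$ alone implies inconsistency, but our proof needs the additional spectral condition in Theorem 3(b). It would also be useful to weaken Assumption 1 and to let $a$ tend to one over time.

## Appendix notation

| Notation | Description |
|---|---|
| $u=\theta-m_t$, $\;e_t=m_t-\theta^*$ | Centred parameter during the step $t\to t+1$, and error of the mean |
| $\eta(F)$ | The integral $\int F\,d\eta$ |
| $\eta[F]$ | The measure $A\mapsto\int 1_A(x)F\,d\eta$ on $\mathsf X$ |
| $p_t=\eta_t[1]$ | State marginal of the algorithm |
| $\pi_t$ | True law of $X_t$ given $\mathcal Y_t$ |
| $H^1_t,\;H^2_t,\;H^3_t$ | The measures $\eta_t[u]$, $\;\eta_t[u^{\otimes2}-V_t]$, $\;\eta_t[u^{\otimes3}]$ |

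The measures $H_t^1$ and $H^2_t$ have total mass zero. In Appendix A, the constants in $C$, $\lesssim$ and $O(\cdot)$ depend only on the model and $a$, and are uniform in the data. We often omit the index $t$.

## A Appendix: The moment recursions

### A.1 Forgetting

We use a version of the standard forgetting argument (Le Gland and Mevel, 2000; Del Moral and Guionnet, 2001). Let $\mathfrak F$ consist of the functions
$$1,\qquad f_\theta(\cdot,x'),\qquad 2c+\partial_{\theta_j}f_\theta(\cdot,x'),\qquad |\theta-\theta^*|\le1,\ x'\in\mathsf X,\ j\le d.$$
They take values in $[c^{-1},3c]$. For a signed or tensor-valued measure $\mu$, put $\|\mu\|=\sup_{\varphi\in\mathfrak F}|\mu(\varphi)|$. All error terms for measures refer to this seminorm.

Let $\ell$ be the true predictive density at $Y_{t+1}$, and define
$$L_\theta\mu(dx')=\ell^{-1}g_\theta(x',Y_{t+1})\,\mu(f_\theta(\cdot,x'))\,dx',\qquad Q\mu=\mu-\mu(\mathsf X)\pi_{t+1}.$$
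Write $L$ and $\dot L$ for $L_\theta$ and $\nabla_\theta L_\theta$ at $\theta^*$. Then $L\pi_t=\pi_{t+1}$, and $\|L_\theta\mu\|+\|\nabla_\theta L_\theta\mu\|\lesssim\|\mu\|$ for $|\theta-\theta^*|\le1$.

Let $\mathcal R_t(\mu)=\{\mu(\varphi)/\pi_t(\varphi):\varphi\in\mathfrak F\}$. Write $|\mu|_t$ for the supremum of the norms of its elements, and $[\mu]_t$ for its diameter. Then $|\mu|_t\asymp\|\mu\|$, and $[\mu]_t\asymp\|\mu\|$ if $\mu(\mathsf X)=0$. For a positive measure $p$, put $\omega_t(p)=[p]_t/\inf\mathcal R_t(p)$. This is scale invariant. On probability measures it is Lipschitz in $\|\cdot\|$ and comparable to $\|p-\pi_t\|$.

The density of $L\mu$ with respect to $\pi_{t+1}$ takes values in $\mathcal R_t(\mu)$. Each element of $\mathcal R_{t+1}(L\mu)$ is an average of this density under a probability measure that dominates $\pi_{t+1}/(3c^2)$. With $\rho_0=1-1/(3c^2)$, it follows that
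$$|L\mu|_{t+1}\le|\mu|_t,\qquad [QL\mu]_{t+1}\le\rho_0[\mu]_t,\qquad\omega_{t+1}(Lp)\le\rho_0\,\omega_t(p).\tag{A.1}$$

Define $\nu_t^b(\varphi)=\sum_{k\ge0}b^k\operatorname{Cov}(S_{t-k},\varphi(X_t)\mid\mathcal Y_t)$. By Bayes' rule, each covariance starts as $Q\dot L\pi$ and is then propagated by $QL$. So (A.1) shows that the series converges geometrically and that $\nu_t^b$ is bounded. Moreover,
$$\nu^b_{t+1}=Q(bL\nu_t^b+\dot L\pi_t),\qquad\psi^b_{t+1}=(bL\nu_t^b+\dot L\pi_t)(\mathsf X).\tag{A.2}$$
Subtracting the recursions for $b=a$ and $b=1$ gives $\|\nu^a_t-\nu_t^1\|+|\psi_t-s_t|\le C(1-a)$, with $C$ independent of $a$.

The matrices $J_t=E[\psi_{t+1}\psi_{t+1}^\top\mid\mathcal Y_t]$ and $B_t=E[\psi_{t+1}s_{t+1}^\top\mid\mathcal Y_t]$ are Lipschitz functions of $(\pi_t,\nu_t^a,\nu_t^1)$. By (A.1), restarting these three recursions from fixed values $k$ steps earlier changes them by an amount exponentially small in $k$. The hidden chain is uniformly ergodic, so $E[J_{t+k}\mid\mathcal Y_t]-J$ decays exponentially in $k$, uniformly in the data. Hence $G_t^J=\sum_{k\ge0}(E[J_{t+k}\mid\mathcal Y_t]-J)$ is bounded, and
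$$J_t-J=G_t^J-E[G^J_{t+1}\mid\mathcal F_t].\tag{A.3}$$
We define $G_t^B$ from $B_t$ in the same way.

### A.2 Sampling error

**Lemma A.1.** *Let $\Delta=\eta_{t+1}-\xi_{t+1}$ in Algorithm 1. Conditionally on $\mathcal F_t$ and $Y_{t+1}$, for any function $F$ and any fixed $p\ge2$,*
$$E|\Delta(F)|^p\lesssim N^{-p/2}\xi_{t+1}(|F|^p),\qquad |E\Delta(F)|\lesssim N^{-1}\xi_{t+1}(|F|^2)^{1/2},$$
$$E\|\Delta[F]\|^2\lesssim N^{-1}\xi_{t+1}(|F|^2),\qquad E\,\eta_{t+1}(|F|)\le c^4\xi_{t+1}(|F|).$$

*Proof.* The draws are i.i.d., and their unnormalized weights $v_i$ lie in $[c^{-2},c^2]$. We have $\Delta(F)=\sum_iv_i\{F_i-\xi_{t+1}(F)\}/\sum_iv_i$, and the summands in the numerator are centred. The first bound is the Marcinkiewicz–Zygmund inequality. For the second, replace the denominator by its mean and apply Cauchy–Schwarz to the difference. The class $\mathfrak F$ has polynomial covering numbers in the supremum norm. So the third bound is the maximal inequality for classes with a finite uniform entropy integral (van der Vaart and Wellner, 1996, Theorem 2.14.1). The last follows from $\sum_iv_i\ge Nc^{-2}$. ∎

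### A.3 Expansion of one step

Fix $q\ge8$ with $ac^{3/q}<1$, and put $M_t=\eta_t(|\theta-m_t|^q)^{1/q}$. Let $\rho_1=\max(\rho_0,ac^{3/q})$, and choose $\rho,\bar\rho$ with $\rho_1<\rho<\bar\rho^4<1$. Given an adapted positive *scale* $\varepsilon_t$, define
$$r_t=|e_t|+\varepsilon_t,\qquad \zeta_{t+1}=\sum_{k=0}^3\varepsilon_t^{-k}\|\Delta[u^{\otimes k}]\|+\varepsilon_t^{-q}|\Delta(|u|^q)|.$$
Thus $\zeta_{t+1}=0$ when $N=\infty$.

Let $\delta\le1/2$ be a small constant, fixed in the next proof. An interval starting at $t_0$ is *controlled* if $M_{t_0}\le\varepsilon_{t_0}$ and, throughout the interval,
$$\|V_t\|\le\varepsilon_t^2,\qquad r_t\le\delta,\qquad\text{and, for }t>t_0,\quad\varepsilon_t\ge\bar\rho\,\varepsilon_{t-1},\quad\zeta_t\le1.$$
At the initial time we define $\zeta_{t_0}$ differently, as the value at $t_0$ of
$$\iota_t=r_t+\|p_t-\pi_t\|+\sum_{k=1}^3\varepsilon_t^{-k}\|H_t^k\|.$$
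Finally, let $\bar\zeta_t=\max_{t_0\le s\le t}\bar\rho^{\,t-s}\zeta_s$. On a controlled interval, $\bar\zeta_t\lesssim1$.

**Lemma A.2.** *At every time $t$ in a controlled interval, $M_t\lesssim\varepsilon_t$, $\iota_t\lesssim r_t+\bar\zeta_t$, and*
$$\xi_{t+1}(u)=V_t\psi_{t+1}+O(\varepsilon^2r+\varepsilon\bar\zeta),\qquad\xi_{t+1}(u^{\otimes2}-V_t)=O(\varepsilon^4+\varepsilon^2\bar\zeta),$$
$$Z=1+s_{t+1}^\top e_t+O(r^2+\bar\zeta).$$

*Proof.* Call a positive sequence *slow* if $x_s\lesssim\bar\rho^{\,s-t}x_t$ for $s\le t$. The sequences $\varepsilon$ and $\bar\zeta$ are slow. So is $r$, because $|e_{t+1}-e_t|\lesssim\varepsilon_t$. We repeatedly use the following fact. Let $y$ be a sum of products of at most four slow sequences. If $x_{t+1}\le\rho x_t+Cy_{t+1}$ and $x_{t_0}\lesssim y_{t_0}$, then $x_t\lesssim y_t$. In recursions from $t$ to $t+1$, slow sequences are evaluated at $t+1$.

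*Step 1: moments and the state marginal.* The $\theta$-marginal of $\xi_{t+1}$ is at most $c^2$ times that of $\tilde\eta_t$. Minkowski's inequality gives
$$M_{t+1}\le ac^{2/q}M_t+C\varepsilon_t.\tag{A.4}$$
Hence $M_t\lesssim\varepsilon_t$ and $\|H_t^k\|\lesssim\varepsilon_t^k$. Taylor expansion at $m_t$ gives, for a function $F(u)$,
$$Z\xi_{t+1}[F]=L_{m_t}\tilde\eta_t[F]+\sum_j\partial_jL_{m_t}\tilde\eta_t[u_jF]+O\big(\tilde\eta_t(|u|^2|F|)\big).\tag{A.5}$$
In particular, $Z\xi_{t+1}[1]=Lp_t+O(r)$. Since $c^{-2}\le Z\le c^2$, (A.1) yields $\omega_{t+1}(p_{t+1})\le\rho_0\omega_t(p_t)+C(r+\bar\zeta)$. Writing $w=r+\bar\zeta$, we obtain $\|p_t-\pi_t\|\lesssim w$ and $Z=1+O(w)$.

*Step 2: dependence between state and parameter.* The kernel (1) gives $\tilde\eta_t[1]=p_t$ and
$$\tilde\eta_t[u]=aH^1,\qquad\tilde\eta_t[u^{\otimes2}-V]=a^2H^2,\qquad\tilde\eta_t[u^{\otimes3}]=a^3H^3+O(\varepsilon^2\|H^1\|).$$
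Substituting into (A.5), we find
$$\begin{aligned}
\xi_{t+1}[u]&=aLH^1+V\dot L\pi_t+O\big(w\|H^1\|+w\varepsilon^2+\|H^2\|\big),\\
\xi_{t+1}[u^{\otimes2}-V]&=a^2LH^2+O\big(w\|H^2\|+\|H^3\|+\varepsilon^2\|H^1\|+\varepsilon^4\big),\\
\xi_{t+1}[u^{\otimes3}]&=a^3LH^3+O\big(w\|H^3\|+\varepsilon^2\|H^1\|+\varepsilon^4\big).
\end{aligned}\tag{A.6}$$
Passing to $\eta_{t+1}$ adds $O(\varepsilon^k\zeta_{t+1})$ to the line of degree $k$. Recentring at $m_{t+1}$ gives
$$\begin{aligned}
H^1_{t+1}&=\eta_{t+1}[u]-\eta_{t+1}(u)\,p_{t+1},\\
H^2_{t+1}&=\eta_{t+1}[u^{\otimes2}-V]-\eta_{t+1}(u^{\otimes2}-V)\,p_{t+1}+O(\|\eta_{t+1}[u]\|^2),\\
H^3_{t+1}&=\eta_{t+1}[u^{\otimes3}]+O(\varepsilon^2|\eta_{t+1}(u)|).
\end{aligned}$$
Now use $p_{t+1}=\pi_{t+1}+O(w)$ and $w\|H^k\|\lesssim\delta\|H^k\|+\varepsilon^k\bar\zeta$. By (A.1),
$$\begin{aligned}
[H^1_{t+1}]_{t+1}&\le(\rho_1+C\delta)[H^1_t]_t+C(\varepsilon^2+\varepsilon\bar\zeta),\\
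|H^3_{t+1}|_{t+1}&\le(\rho_1+C\delta)|H^3_t|_t+C(\varepsilon^2\|H^1\|+\varepsilon^4+\varepsilon^3\bar\zeta),\\
[H^2_{t+1}]_{t+1}&\le(\rho_1+C\delta)[H^2_t]_t+C(\|H^3\|+\|H^1\|^2+\varepsilon^4+\varepsilon^2\bar\zeta).
\end{aligned}$$
Fix $\delta$ so that $\rho_1+C\delta\le\rho$. Solving the three inequalities in order gives
$$\|H^1\|\lesssim\varepsilon^2+\varepsilon\bar\zeta,\qquad\|H^3\|\lesssim\varepsilon^4+\varepsilon^3\bar\zeta,\qquad\|H^2\|\lesssim\varepsilon^4+\varepsilon^2\bar\zeta .$$
This proves the bounds on $\iota_t$ and $\xi_{t+1}(u^{\otimes2}-V)$. Within the interval it also gives $|e_{t+1}-e_t|\lesssim\varepsilon^2+\varepsilon\bar\zeta$ and $\|V_{t+1}-V_t\|\lesssim\varepsilon^4+\varepsilon^2\bar\zeta$.

*Step 3: leading terms.* With these bounds, (A.5) and (A.6) become
$$\begin{aligned}
Z\xi_{t+1}[1]&=\pi_{t+1}+L(p_t-\pi_t)+e_t^\top\dot L\pi_t+O(r^2+\bar\zeta),\\
\xi_{t+1}[u]&=aLH^1_t+V_t\dot L\pi_t+O(\varepsilon^2r+\varepsilon\bar\zeta).
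\end{aligned}\tag{A.7}$$
Normalize the first line, recentre the second, and subtract (A.2). This gives
$$\begin{aligned}
p_{t+1}-\pi_{t+1}-e_{t+1}^\top\nu^1_{t+1}&=QL(p_t-\pi_t-e_t^\top\nu_t^1)+O(r^2+\bar\zeta),\\
H^1_{t+1}-V_{t+1}\nu^a_{t+1}&=aQL(H^1_t-V_t\nu^a_t)+O(\varepsilon^2r+\varepsilon\bar\zeta).
\end{aligned}$$
Therefore $p_t-\pi_t=e_t^\top\nu^1_t+O(r^2+\bar\zeta)$ and $H_t^1=V_t\nu_t^a+O(\varepsilon^2r+\varepsilon\bar\zeta)$. Inserting these into (A.7) and taking total masses completes the proof. ∎

### A.4 Averaging

We replace $B_t$ and $J_t$ by their means using the Poisson equation technique of stochastic approximation (Benveniste et al., 1990). Define
$$\tilde e_t=e_t-V_tG_t^Be_t,\qquad\tilde V_t=V_t-V_tG^J_tV_t,\qquad\chi_t=\bar\zeta_t+N^{-1/2}.$$

**Lemma A.3.** *We have*
$$\begin{aligned}
\tilde e_{t+1}&=\tilde e_t+\tilde V_t(\psi_{t+1}-B\tilde e_t)+\alpha_{t+1}+\beta_t,\\
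\tilde V_{t+1}&=\tilde V_t-\tilde V_tJ\tilde V_t+\alpha'_{t+1}+\beta'_t,
\end{aligned}$$
*where $\alpha,\alpha'$ are martingale differences and $\beta,\beta'$ are adapted. At every time $t$ in a controlled interval,*
$$\|\alpha_{t+1}\|_2\lesssim\varepsilon^2r+\varepsilon\chi,\qquad|\beta_t|\lesssim\varepsilon^2r^2+\varepsilon\chi(r+\chi),$$
$$\|\alpha'_{t+1}\|_2\lesssim\varepsilon^4+\varepsilon^2\chi,\qquad|\beta'_t|\lesssim\varepsilon^4r+\varepsilon^2\chi(r+\chi).$$
*Here $\|\cdot\|_p$ is the $L^p$ norm given $\mathcal F_t$. When $N=\infty$, the bounds on $\alpha$ and $\alpha'$ hold pathwise.*

*Proof.* The increments are
$$e_{t+1}-e_t=\eta_{t+1}(u),\qquad V_{t+1}-V_t=\eta_{t+1}(u^{\otimes2}-V_t)-\eta_{t+1}(u)^{\otimes2}.$$
By Lemma A.1, replacing $\eta_{t+1}$ by $\xi_{t+1}$ changes their conditional means by $O(\varepsilon/N)$ and $O(\varepsilon^2/N)$. Apply (2) to $F=u$ and to $F=u^{\otimes2}-V_t$, and use Lemma A.2. We obtain
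$$\begin{aligned}
E[e_{t+1}-e_t\mid\mathcal F_t]&=-V_tB_te_t+O\big(\varepsilon^2r^2+\varepsilon\chi(r+\chi)\big),\\
E[V_{t+1}-V_t\mid\mathcal F_t]&=-V_tJ_tV_t+O\big(\varepsilon^4r+\varepsilon^2\chi(r+\chi)\big).
\end{aligned}$$
Since $q\ge8$, the same lemmas give $\|e_{t+1}-e_t-V_t\psi_{t+1}\|_4\lesssim\varepsilon^2r+\varepsilon\chi$ and $\|V_{t+1}-V_t\|_4\lesssim\varepsilon^4+\varepsilon^2\chi$. By Hölder's inequality, in conditional $L^2$,
$$\begin{aligned}
V_{t+1}G^B_{t+1}e_{t+1}&=V_tG^B_{t+1}e_t+O(\varepsilon^4+\varepsilon^2\chi r),\\
V_{t+1}G^J_{t+1}V_{t+1}&=V_tG^J_{t+1}V_t+O(\varepsilon^6+\varepsilon^4\chi).
\end{aligned}$$
By (A.3), the leading drifts of $\tilde e$ and $\tilde V$ are thus $-V_tBe_t$ and $-V_tJV_t$. Finally, $\tilde e_t-e_t=O(\varepsilon^2r)$ and $\tilde V_t-V_t=O(\varepsilon^4)$, so passing to $\tilde e_t$ and $\tilde V_t$ on the right stays within the stated bounds. ∎

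## B Appendix: The infinite-particle filter

Throughout this appendix $N=\infty$. We use freely that a martingale converges a.s. on the event where its conditional variances are summable, together with Kronecker's lemma.

### B.1 A lower bound on the covariance

The next lemma rules out a rapid collapse, whatever the data. It uses the Cramér–Rao inequality as a covariance bound for densities whose log-Hessian is bounded below, as in Chewi and Pooladian (2023).

**Lemma B.1.** *For $t>s\ge0$, we have $V_t^{-1}\preceq(1-a^2)^{-1}V_s^{-1}+C(t-s)I$.*

*Proof.* Say that a positive function $k(\theta)$ is of type $\Pi$ if $k(\theta)\exp(\theta^\top\Pi\theta/2)$ is log-convex. This property is preserved by mixtures. Multiplication by $f_\theta g_\theta$ changes $\Pi$ to $\Pi+CI$. Hence, for each $x$, the density of $\eta_{s+1}$ is of type $(1-a^2)^{-1}V_s^{-1}+CI$.

Suppose that the density of $\eta_t$ is of type $\Pi$ for each $x$. Then so is its $\theta$-marginal, whose location Fisher information is therefore at most $\Pi$. The integrations by parts are valid because this marginal is a mixture of Gaussian densities multiplied by functions with two bounded derivatives. The Cramér–Rao inequality gives $V_t\succeq\Pi^{-1}$.

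For fixed $x$, write the density as a log-convex function $k$ times the $\mathcal N(0,\Pi^{-1})$ density. After (1), it becomes $E\,k(A\theta+W)$ times a Gaussian density with covariance $a^2\Pi^{-1}+(1-a^2)V_t\succeq\Pi^{-1}$. Here $A$ is a matrix and $W$ is a Gaussian vector whose law does not depend on $\theta$. The first factor is log-convex, so (1) preserves the type. Thus $\eta_{t+1}$ is of type $\Pi+CI$, and induction finishes the proof. ∎

### B.2 Proof of Theorem 1

We work on $\mathcal E$ and allow random constants.

*Choice of scale.* Let $\varepsilon_t=\max_{s\le t}\bar\rho^{\,t-s}M_s$. When $N=\infty$, (A.4) holds at all times with $\|V_t\|^{1/2}$ in place of $\varepsilon_t$. Hence
$$\varepsilon_t\lesssim\bar\rho^{\,t}M_0+\max_{s\le t}\bar\rho^{\,t-s}\|V_s\|^{1/2}.$$
Lemma B.1 gives $V_t^{-1}=O(t)$. Since $\sup_s\|V_s\|<\infty$, it also gives $\|V_s\|\lesssim(1+t-s)\|V_t\|$. It follows that $\varepsilon_t^2\asymp\|V_t\|\to0$, so some interval $[t_0,\infty)$ is controlled. On this interval $\chi_t$ decays geometrically while $\varepsilon_t\gtrsim t^{-1/2}$. The terms containing $\chi$ in Lemma A.3 can therefore be dropped.

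*Covariance.* Let $T_t=\operatorname{tr}\tilde V_t$, which is comparable to $\varepsilon_t^2$ for large $t$. By convexity and Lemma A.3,
$$\frac1{T_{t+1}}-\frac1{T_t}\ge-\frac{T_{t+1}-T_t}{T_t^2}\ge\frac{\lambda_{\min}(J)}d-o(1)-\frac{\operatorname{tr}\alpha'_{t+1}}{T_t^2}.$$
The last terms are bounded martingale differences, so their sum is $o(t)$. Hence $T_t=O(1/t)$, and all eigenvalues of $\tilde V_t$ are of order $1/t$. We can now invert the second recursion of Lemma A.3:
$$\tilde V_{t+1}^{-1}-\tilde V_t^{-1}=J-\tilde V_t^{-1}\alpha'_{t+1}\tilde V_t^{-1}+O(r_t).$$
The martingale differences are again bounded, so
$$\tilde V_t^{-1}=tJ+o(t^{0.6})+O\Big(\sum_{s\le t}r_s\Big).\tag{B.1}$$
Since $r_t\to0$, we conclude that $tV_t\to J^{-1}$.

*Shape.* Let $\Gamma(z)=\exp(-z^\top J^{-1}z/2)$ and $D_t(z)=\eta_t[\exp(i\sqrt t\,z^\top u)]-\Gamma(z)p_t$. The kernel (1) turns this measure into $\Gamma(\sqrt{1-a^2}\,z)D_t(az)+o(1)$. By (A.5), the Bayesian update applies $L$, up to $o(1)$. Recentring and rescaling cost $o(1)$, since $m_{t+1}-m_t=O(1/t)$. By (A.1),
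$$\limsup_t|D_t(z)|_t\le\limsup_t|D_t(az)|_t\le\dots\le\limsup_t|D_t(a^kz)|_t\lesssim a^k|z|.$$
Let $k\to\infty$ and take total masses. The characteristic functions converge to $\Gamma$. ∎

### B.3 Proof of Theorem 2

*A dichotomy.* Fix $0.4<\gamma'<\gamma<1/2$ such that no eigenvalue of $\Lambda$ has real part in $[\gamma',1/2)$. On $\mathcal E$, Lemma A.3 and Theorem 1 give
$$\tilde e_{t+1}=\big(I-(\Lambda+o(1))/t\big)\tilde e_t+\alpha''_{t+1}+O(t^{-2}),$$
where the martingale differences $\alpha''_{t+1}$ are $O(1/t)$. The series $\sum t^\gamma\alpha''_{t+1}$ converges, so Gronwall's inequality yields
$$\max_{n\le t\le2n}|\tilde e_t-(t/n)^{-\Lambda}\tilde e_n|=o(|\tilde e_n|+n^{-\gamma}).\tag{B.2}$$

We use the Perron-type theorem of Pituk (2002): if nonzero vectors satisfy $x_{k+1}=(A+o(1))x_k$, then $|x_k|^{1/k}$ converges to the modulus of an eigenvalue of $A$. By (B.2), it applies to $x_k=(\tilde e_{2^k},2^{-\gamma k})$ and $A=\operatorname{diag}(2^{-\Lambda},2^{-\gamma})$. If the limit exceeds $2^{-\gamma}$, then (B.2) gives the conclusion of part (b), with $\operatorname{Re}\mu\ge0$ because $e_t\to0$. Otherwise $e_t=O(t^{-\gamma'})$. Let $\mathcal A\subset\mathcal E$ be the event of this second alternative.

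On $\mathcal A$, (B.1) gives $t\tilde V_t-J^{-1}=O(t^{-0.4})$. Therefore
$$\tilde e_{t+1}=(I-\Lambda/t)\tilde e_t+J^{-1}\psi_{t+1}/t+\varrho_{t+1},\tag{B.3}$$
where $\varrho_{t+1}$ is a martingale difference of size $O(t^{-1.4})$ plus a term $O(t^{-1.8})$. In particular, $\sum\sqrt t\,\varrho_{t+1}$ converges a.s. on $\mathcal A$.

*Part (a).* If $\lambda>1/2$, the first alternative is impossible, so $\mathcal A=\mathcal E$ a.s. Define
$$\hat e_1=0,\qquad\hat e_{t+1}=(I-\Lambda/t)\hat e_t+J^{-1}\psi_{t+1}/t.\tag{B.4}$$
The eigenvalues of $\Lambda-I/2$ have positive real parts. Summation by parts in (B.3) thus gives
$$\sqrt t\,(e_t-\hat e_t)\to0\quad\text{a.s. on }\mathcal E.\tag{B.5}$$
From (B.4), $E|\hat e_t|^2\lesssim1/t$ and $\hat e_t\to0$ a.s. The variable $\sqrt t\,\hat e_t$ is a weighted sum of bounded martingale differences, with weights tending uniformly to zero. By the ergodic theorem for $J_t$, its conditional covariance converges to
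$$\int_0^1x^{\Lambda-I}J^{-1}x^{\Lambda^\top-I}\,dx=\Sigma.$$
The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives stable convergence to $\mathcal N(0,\Sigma)$. Since $\Sigma$ is deterministic, the same limit holds conditionally on $\mathcal E$.

*Part (b).* It remains to show that $P(\mathcal A)=0$ when $\lambda<1/2$. We use a tail-sum argument of the kind in Brandière and Duflo (1996). Choose $v\ne0$ with $v^\top\Lambda=\mu v^\top$ and $\operatorname{Re}\mu=\lambda$. For large $n$, put
$$c_{n,t}=\prod_{s=n}^t(1-\mu/s)^{-1}=(t/n)^\mu(1+O(1/n)),\qquad W_n=\sqrt n\sum_{t\ge n}\frac{c_{n,t}}t\,v^\top J^{-1}\psi_{t+1}.$$
On $\mathcal A$ we have $c_{n,t}\tilde e_{t+1}\to0$ as $t\to\infty$. Summing (B.3) gives
$$W_n+\sqrt n\,v^\top\tilde e_n=-\sqrt n\sum_{t\ge n}c_{n,t}\,v^\top\varrho_{t+1}\longrightarrow0\quad\text{a.s. on }\mathcal A,\tag{B.6}$$
because the weights $c_{n,t}\sqrt{n/t}$ have uniformly bounded variation in $t$.

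Given $\mathcal F_n$, the variable $W_n$ is centred and, by Burkholder's inequality, has a bounded fourth moment. By Appendix A.1, its variance tends uniformly to $v^\top J^{-1}\bar v/(1-2\lambda)>0$. The Paley–Zygmund inequality provides $c_0>0$ such that, for large $n$,
$$P\big(|W_n+\sqrt n\,v^\top\tilde e_n|>c_0\mid\mathcal F_n\big)\ge c_0.$$
Since $P(\mathcal A\mid\mathcal F_n)\to1_{\mathcal A}$ in $L^1$, this event meets $\mathcal A$ with probability at least $c_0P(\mathcal A)-o(1)$. Comparison with (B.6) gives $P(\mathcal A)=0$. ∎

### B.4 Proof of Theorem 3(a)

By stationarity, we may label the starting time $n$. Constants may now depend on $\Sigma_0$. Take $\varepsilon_t=Kt^{-1/2}$ with $K$ large, and put
$$U_t=t^{-1}\big\{\tilde V_t^{-1}-n\Sigma_0^{-1}-(t-n)J\big\}.$$

*The first steps.* Let $t_0=n+j$ with $j$ fixed. Initially $H^k=0$. Iterating (A.6) and the recentring formulas $j$ times gives $\|H_{t_0}^k\|=o(n^{-k/2})$, $nV_{t_0}\to\Sigma_0$ and $m_{t_0}-\theta_0\to0$ as $n\to\infty$, uniformly in the data. By (A.4), $M_{t_0}\le\varepsilon_{t_0}$ for a $K$ that does not depend on $j$. Together with the recursion for $\omega_t$, this gives
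$$\iota_{t_0}+|U_{t_0}|\lesssim\rho_0^j+|\theta_0-\theta^*|+o(1).$$
We may thus assume that the left side is at most an arbitrarily small constant $\sigma$.

*A Lyapunov function.* Fix a small $\delta_1$, and let $\tau$ be the first $t\ge t_0$ with $|\tilde e_t|+|U_t|>\delta_1$. For large $n$ the interval $[t_0,\tau)$ is controlled. On it, $\chi_t\le\sigma\bar\rho^{\,t-t_0}$, the eigenvalues of $\tilde V_t$ are of order $1/t$, and $t\tilde V_t=J^{-1}+O(\delta_1+n/t)$. Inverting the recursion for $\tilde V$ shows that $U_{t+1}-tU_t/(t+1)$ is a martingale difference of size $O(1/t+\chi_t)$ plus a term $O(r_t/t+\chi_t)$.

Let $R\succ0$ solve $\Lambda^\top R+R\Lambda=I$. For $t<\tau$, Lemma A.3 gives
$$\begin{aligned}
E[\tilde e_{t+1}^\top R\tilde e_{t+1}\mid\mathcal F_t]&\le\tilde e_t^\top R\tilde e_t-(1-C\delta_1-Cn/t)|\tilde e_t|^2/t+C(t^{-2}+\chi_t),\\
E[|U_{t+1}|^2\mid\mathcal F_t]&\le(1-1/t)|U_t|^2+C(|\tilde e_t|^2/t+t^{-2}+\chi_t),
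\end{aligned}$$
where $|U|$ is the Frobenius norm. For small constants $c_1,c_2>0$, the process $F_t=\tilde e_t^\top R\tilde e_t+c_1|U_t|^2$ therefore satisfies
$$E[F_{t+1}\mid\mathcal F_t]\le(1+Cn/t^2)F_t-c_2F_t/t+C(t^{-2}+\chi_t).$$
Since $\sum_{t\ge n}n/t^2\le2$, the supermartingale maximal inequality gives $P(\tau<\infty)\lesssim(\sigma+1/n)/\delta_1^2$.

On $\{\tau=\infty\}$, the theorem of Robbins and Siegmund (1971) shows that $F_t$ converges and $\sum F_t/t<\infty$. So $F_t\to0$. As $V_t=O(1/t)$ there, $\mathcal E$ occurs. ∎

### B.5 Proof of Proposition 1

Let $z_t=\int x\,\nu_t^b(dx)$, which is bounded uniformly for small $\kappa$. The recursions (A.2) read
$$z_{t+1}=b\phi z_t+(1-\phi)w\epsilon+O(\kappa),\qquad\psi_{t+1}^b=\ell^{-1}\kappa Y_{t+1}\{b\phi z_t+\epsilon(1-\phi w)\},$$
with $\ell=1+O(\kappa)$. Hence $z_t=(1-\phi)w\epsilon/(1-b\phi)+O(\kappa)$ and $\psi_t^b=\kappa\epsilon Y_t\{G(b)+O(\kappa)\}$. Since $G(1)=1$, we get $J=\kappa^2\epsilon^2\{G(a)^2+O(\kappa)\}$ and $B=\kappa^2\epsilon^2\{G(a)+O(\kappa)\}$. ∎

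## C Appendix: Finitely many particles

Assume that $\lambda>1/2$. Take $\varepsilon_t=Kt^{-1/2}$ with $K$ large and fixed, and let constants depend on $K$. For either filter, put
$$\Theta_t=\sqrt t\,|e_t-\hat e_t|+\|tV_t-J^{-1}\|,$$
where $\hat e_t$ is defined by (B.4) and depends only on the data.

### C.1 A maximal inequality

**Lemma C.1.** *For the $N$-particle filter and $\sigma\in(0,1)$, let $\mathcal B$ be the event that $\eta_{t_0}(|\theta-m_{t_0}|^{2q})\le\varepsilon_{t_0}^{2q}$ and $\iota_{t_0}+\Theta_{t_0}\le\sigma$. For every small $\delta_1$, all large $t_0$, and $t_0\le n\le N$,*
$$P\Big(\mathcal B,\ \max_{t_0\le t\le n}\Theta_t>\delta_1\Big)\lesssim\frac{\sigma^{1/2}+t_0^{-1/4}+(n/N)^{1/4}}{\delta_1^2}+P\Big(\sup_{t\ge t_0}|\hat e_t|>\delta/2\Big).$$

*Proof.* On $\mathcal B$, let $\tau$ be the first $t\ge t_0$ at which $\Theta_t>\delta_1$, $|\hat e_t|>\delta/2$ or $\zeta_t>1$. Off $\mathcal B$, let $\tau=t_0$. The interval $[t_0,\tau)$ is controlled. Write $E_t[\,\cdot\,]=E[\,\cdot\,1_{t<\tau}]$.

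*Sampling errors.* Let $M_t^*=\{E_t\eta_t(|\theta-m_t|^{2q})\}^{1/(2q)}$. On $\{t+1<\tau\}$ we have $|m_{t+1}-m_t|\lesssim\varepsilon_t$. The last bound of Lemma A.1 and Minkowski's inequality give $M^*_{t+1}\le ac^{3/q}M_t^*+C\varepsilon_t$, so $M_t^*\lesssim\varepsilon_t$. Lemma A.1 now yields $E_t\zeta_{t+1}^2\lesssim1/N$. Thus the probability of stopping by time $n$ because $\zeta_t>1$ is $O(n/N)$.

It also follows that $E_t\chi_t^2\lesssim1/N+\sigma^2\bar\rho^{\,2(t-t_0)}$. Since $r_t\lesssim|\hat e_t|+t^{-1/2}$ before $\tau$, we have $E_tr_t^2\lesssim1/t$. Put $A_t=r_t/t+\chi_t(r_t+\chi_t)$. By Cauchy–Schwarz, for $t\le n$,
$$E_tA_t\lesssim t^{-3/2}+(tN)^{-1/2}+\sigma\bar\rho^{\,t-t_0}.\tag{C.1}$$

*Covariance.* Here let $U_t=t\tilde V_t-J^{-1}$. For $t<\tau$, Lemma A.3 gives
$$U_{t+1}=U_t-(U_t+U_tJU_t)/t+(t+1)\alpha'_{t+1}+O(A_t).$$
For small $\delta_1$ this implies
$$E[|U_{t+1}|^2\mid\mathcal F_t]\le(1-1/t)|U_t|^2+CA_t.\tag{C.2}$$
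Iterating with (C.1), we obtain
$$E_t|U_t|^2\lesssim\sigma t_0/t+t^{-1/2}+(t/N)^{1/2}.\tag{C.3}$$

*Mean.* Let $d_t=\sqrt t(\tilde e_t-\hat e_t)$. Then
$$d_{t+1}=\big(I-(\Lambda-\tfrac12I)/t+O(t^{-2})\big)d_t+\sqrt{t+1}\,\big\{U_t(\psi_{t+1}-B\tilde e_t)/t+\alpha_{t+1}+\beta_t\big\}.$$
Let $R\succ0$ solve $(\Lambda-\frac12I)^\top R+R(\Lambda-\frac12I)=I$. Since $d_t$ and $U_t$ are bounded before $\tau$,
$$E[d_{t+1}^\top Rd_{t+1}\mid\mathcal F_t]\le d_t^\top Rd_t+C\big\{t^{-1/2}(|U_t|r_t+r_t^2)+A_t\big\}.\tag{C.4}$$

*Conclusion.* By (C.1), (C.3) and Cauchy–Schwarz, the stopped expectations of the error terms in (C.2) and (C.4) have sum over $t_0\le t<n$ at most a constant times
$$\sigma^{1/2}+t_0^{-1/4}+(n/N)^{1/4}.$$
On $\mathcal B$, the initial value of $|U_t|^2+d_t^\top Rd_t$ obeys the same bound. If $\Theta_\tau>\delta_1$ and $\zeta_\tau\le1$, this process is at least a constant times $\delta_1^2$ at $\tau$, because the corrections in $\tilde e$ and $\tilde V$ change $\Theta_\tau$ by $O(t_0^{-1/2})$. The supermartingale maximal inequality completes the proof. ∎

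### C.2 Proof of Theorem 4

*Fixed times.* For fixed $t$ and measurable $F(x,\theta)$ of polynomial growth in $\theta$, we have $\eta_t^N(F)\to\eta_t(F)$ in probability. This follows by induction from Lemma A.1, since the kernel (1) is continuous in $(m,V)$ in polynomially weighted total variation when $V\succ0$. The class $\mathfrak F$ is totally bounded in the supremum norm, so $p_t$ and $H_t^k$ also converge in $\|\cdot\|$.

For the infinite-particle filter, $\iota_t+\Theta_t\to0$ a.s. on $\mathcal E$, by Lemma A.2, Theorem 1 and (B.5). By (A.4) with $2q$ in place of $q$, its central moment of order $2q$ is eventually below $(\varepsilon_t/2)^{2q}$ if $K$ is large. Hence, for every $\sigma$,
$$\lim_{t_0\to\infty}\limsup_{N\to\infty}P(\mathcal E\setminus\mathcal B)=0.\tag{C.5}$$

*Sufficiency.* Let $N/n\to\infty$. The times $t\le t_0$ contribute $o_P(1)$ to $D_{n,N}$. At later times, the discrepancy is at most the sum of the values of $\Theta_t$ for the two filters. Apply Lemma C.1 and (C.5), letting first $n\to\infty$, then $t_0\to\infty$, and then $\sigma\to0$.

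*Necessity.* Suppose that $N/n$ is bounded along a subsequence. Let $n'=\lfloor\kappa N\rfloor$, where the constant $\kappa>0$ is small enough that $n'\le n$. The matrix
$$\Xi=\int_{1/2}^1x^{\Lambda-3I/2}\,dx=(\Lambda-\tfrac12I)^{-1}\big(I-2^{-(\Lambda-I/2)}\big)$$
is invertible. Choose $v$ with $|\Xi v|=2$, and put $\gamma_t=t^{-3/2}v$ for $n'/2\le t<n'$ and $\gamma_t=0$ otherwise. Let $\hat e^{\,v}$ solve (B.4) with $\gamma_t$ added on the right. Then $\sqrt{n'}(\hat e^{\,v}_{n'}-\hat e_{n'})\to\Xi v$.

Let $P'$ be the law of the data and the particle system when $\gamma_t$ is added to the mean of (1). We apply this shift only before the stopping time $\tau$ of Lemma C.1, now defined with $\hat e^{\,v}$. The law of the data is unchanged.

A shifted step is an ordinary step applied to $\eta_t$ translated by $\gamma_t$. Translation leaves $p_t$, $H_t^k$, $M_t$ and $V_t$ unchanged, and it changes $e_t$ by $O(\varepsilon_t^3)$. Thus Lemma A.2 still holds, and Lemma A.3 holds with $\gamma_t$ added to its first recursion. Consequently, Lemma C.1 holds under $P'$ with $\hat e^{\,v}$ in place of $\hat e$.

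Take $\delta_1\le1/4$, and then choose $\sigma$ small, $t_0$ large and $\kappa$ small. By Lemma C.1, (B.5) and (C.5), the event
$$\mathcal D=\mathcal E\cap\big\{\sqrt{n'}\,|m_{n'}^N-m_{n'}|>1\big\}$$
satisfies $P'(\mathcal D)\ge P(\mathcal E)/2$ for large $N$.

The two laws differ only in the means of Gaussian draws, and $V_t^{-1}=O(t)$ before $\tau$. The chain rule for relative entropy gives
$$\mathrm{KL}(P'\,\|\,P)\lesssim\sum_{n'/2\le t<n'}Nt\,|\gamma_t|^2\lesssim1/\kappa .$$
By data processing, $P'(\mathcal D)\log\{1/P(\mathcal D)\}\le\mathrm{KL}(P'\,\|\,P)+\log2$. Hence $P(\mathcal D)$ is bounded away from zero along the subsequence. Since $D_{n,N}>1$ on $\mathcal D$, the discrepancy does not tend to zero in probability on $\mathcal E$. ∎
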